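\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thm*}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{pro}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{definition}[thm]{\sc Definition}
\newtheorem{exa}[thm]{\it Example}
\newtheorem*{exa*}{\it Example}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Oo{{\mathcal O}}
\def\lct{\operatorname{lct}}
\def\dist{\operatorname{dist}}
\def\Spec{\operatorname{Spec}}
\let\phi=\varphi
\let\epsilon=\varepsilon

\title{\sc Fourier restriction modulo $N$ and log-canonical thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sharp range of the $L^2$ Fourier restriction estimate over the
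rings $\ZZ/N\ZZ$ is determined for the graph of an arbitrary
polynomial in two variables.  It is given by the log-canonical
thresholds of the curves cut on the complex surface by triples of
planes.  The proof splits the relevant exponential sums, uniformly in
the prime, into pieces carried by curved strips, and bounds the strips
by inversion of adjunction.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi\in\ZZ[x,y]$ have degree $d\geq2$ and let
$\Sigma_N\subset(\ZZ/N\ZZ)^3$ be its graph modulo $N$.  For a function
$F$ on $(\ZZ/N\ZZ)^3$ put
$\widehat F(\zeta)=\sum_nF(n)\exp(-2\pi i\,n\cdot\zeta/N)$.  The
restriction problem modulo $N$ was formulated for algebraic varieties
by Hickman and Wright \cite{HW1}.  Its $L^2$ case asks for the
exponents $1\leq r\leq2$ such that
\begin{equation} \label{eq:restriction}
  \Big(\frac1{|\Sigma_N|}\sum_{\zeta\in\Sigma_N}
  |\widehat F(\zeta)|^2\Big)^{1/2}
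  \leq C_\epsilon N^\epsilon\,\|F\|_{\ell^r}
\end{equation}
for all $\epsilon>0$, all $N$ and all $F$.  We write $r'$ for the
conjugate exponent.

For prime $N$ this is the finite field problem of Mockenhaupt and Tao
\cite{MT}.  For general $N$, Hickman and Wright found the sharp range
for the paraboloid, and gave a version of the Stein--Tomas argument
that turns the decay of exponential sums into restriction estimates
\cite{HW1,HW2}.  For degenerate surfaces this argument need not give
the right exponent.  Over $\RR$ the corresponding problem was solved
by Ikromov and M\"uller \cite{IM}, in terms of the Newton polygon in
adapted coordinates.  Modulo $N$ there is a further difficulty: the
estimates modulo $p^\alpha$ may not lose any fixed power of $p$.  For
the exponential sums of a single polynomial with non-rational
singularities, bounds of this strength are due to Cluckers, Musta\c
t\u a and Nguyen \cite{CMN}.  Here all the linear perturbations of
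$\phi$ have to be handled at once.

In this paper we find the exact range of (\ref{eq:restriction}) for
every $\phi$.  It depends only on the complex surface, through the
following invariant.

\begin{definition} \label{d:c}
A triple $(L_1,L_2,L_3)$ of affine functions of $(x,y)$ with
coefficients in a ring is {\it admissible} if the determinant of the
linear parts of $L_1$ and $L_2$ is a unit.  We set
\[
  c(\phi)=\min\,\lct\big(L_1L_2(\phi-L_3);P\big),
\]
where $\lct$ denotes the log-canonical threshold and the minimum is
taken over $P\in\CC^2$ and the admissible triples over $\CC$.
\end{definition}

\begin{thm*}[see \ref{th:result}]
The estimate {\rm(\ref{eq:restriction})} holds if and only if
\[
  r'\geq\frac2{c(\phi)}.
\]
In this range $C_\epsilon N^\epsilon$ may be replaced by a power of
the number of divisors of $N$.
\end{thm*}

Theorem \ref{th:result} also gives the sharp range for the graph of
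any sum $\sum_i\phi_i(x_i,y_i)$.  Its proof rests on two independent
facts.  In \S\ref{s:strips} we show that a large strip on which the
phase is almost affine has to be curved, and that curved strips occur
for few frequencies.  In \S\ref{s:sums} we show that the exponential
sums are controlled by such strips.  The separate treatment of the
curved strips plays the role of the Airy type decompositions of
\cite{IM}.  The examples that prove sharpness are boxes in a suitable
system of local parameters.

\section{Preliminaries and notation}
\label{s:prelim}

\subsection{Thresholds}

For $0\leq\theta\leq1$ let $\gamma(\theta)=\gamma_\phi(\theta)$ be the
largest $\gamma$ such that the pair
\begin{equation} \label{eq:pair}
  \big(\CC^2,\ \theta\cdot(L_1L_2)+\gamma\cdot(\phi-L_3)\big)
\end{equation}
is log-canonical for every admissible triple.  If $A(w)$ is the log
discrepancy of a divisorial valuation $w$, the condition reads
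$A(w)\geq\theta\,w(L_1L_2)+\gamma\,w(\phi-L_3)$ for all $w$.  One
always has $w(L_1L_2)\leq A(w)$.

The variety of admissible triples has a finite stratification, defined
over $\overline\QQ$, with simultaneous log resolutions over the
strata.  Hence $\gamma$ is the minimum of finitely many non-increasing
affine functions with rational coefficients, and it is positive for
$\theta<1$.  Taking $L_1$, $L_2$ through a point and $L_3$ tangent to
$\phi$ there, and blowing up the point, we get
\begin{equation} \label{eq:upper}
  \gamma(\theta)\leq1-\theta.
\end{equation}
By definition, $\gamma(\theta)\geq\theta$ if and only if
$\theta\leq c(\phi)$.

On a smooth surface, thresholds are computed by monomial valuations in
suitable local parameters.  This goes back to Varchenko \cite{Va}; see
\cite{AN} for complex curves with an isolated singularity.  We use the
form proved by Kawakita \cite{Ka2}: a divisor that computes the
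minimal log discrepancy of a log-canonical pair at a point of a smooth
surface is obtained by a weighted blow-up.

\begin{lem} \label{l:weights}
Let $0<\theta<1$ be rational.  There are an admissible triple, a point
$P$ and local parameters $u,v$ at $P$, all defined over a number
field, and integer weights $w_1,w_2\geq0$ for $u,v$, such that the
weighted orders $a_1,a_2,a_3$ of $L_1$, $L_2$, $\phi-L_3$ satisfy
\[
  a_3>0\qquad\text{and}\qquad
  w_1+w_2=\theta(a_1+a_2)+\gamma(\theta)a_3.
\]
\end{lem}

\begin{proof}
For some triple over $\overline\QQ$ the pair (\ref{eq:pair}) with
$\gamma=\gamma(\theta)$ has a divisor of log discrepancy $0$.  If this
divisor is a curve in the plane, take a general point on it, its
equation as $v$, and the weights $(0,1)$.  Otherwise apply Kawakita's
theorem at its centre.  Finally $a_3>0$ because $\theta<1$.
\end{proof}

\begin{exa} \label{e:parabola}
Let $\phi=g^n$ with $g=y-x^2$ and $n\geq2$.  Then
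$1/c(\phi)=\max(n,1+2n/3)$.  Indeed, $1/c(\phi)$ is the maximum of
$w(L_1L_2(\phi-L_3))/A(w)$, and the two values are attained by the
parabola and by the weights $(1,2)$.  If $L_3\neq0$ the curve
$(\phi-L_3)$ has at worst nodes, and the ratio is at most $2$.  By the
affine symmetries of the parabola, we are left with $L_3=0$ and $w$
centred at the origin.  Put $a=\min(w(x),w(y))$ and $b=w(g)$, so that
$A(w)\geq a+b$.  If $b\leq2a$ the ratio is at most $1+2n/3$.  If
$b>2a$, then $w(L_1L_2)\leq3a$ and the ratio is at most
$(3a+nb)/(a+b)\leq\max(n,1+2n/3)$.
\end{exa}

\subsection{Conventions}

We normalize $|p|=1/p$ on $\CC_p$.  We write $\Oo$ for its ring of
integers and $D(a,R)$ for an open disc in $\CC_p$.  The standard
character of $\QQ_p$, with kernel $\ZZ_p$, is denoted by $\chi$, and
$\widehat k(\xi)=\int_{\ZZ_p}k(x)\chi(\xi x)\,dx$.

A quantity is {\it bounded} if it is bounded in terms of $d$.  A prime
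is {\it large} if it exceeds a suitable bound of this kind, and {\it
small} otherwise.  The constants in $\lesssim$ and $O(\cdot)$ may
depend on $\phi$ and $\theta$, but never on $p$.  In particular
$p\lesssim1$ for small $p$.  We use Cauchy's inequality
$|g^{(i)}|\leq R^{-i}\sup|g|$ on a disc of radius $R$ without comment.

\subsection{Algebraic functions}

An algebraic function has {\it bounded degree} if it satisfies a
non-zero equation $Q(x,g)=0$ of bounded total degree.  We need the
following theorem of Dwork and Robba \cite[Theorem 3.1]{DR}.  If the
leading coefficient and the discriminant of $Q$ with respect to $g$ do
not vanish on $D(a,R)$, then all the branches are analytic on
$D(a,\kappa R)$.  Here $\kappa>0$ depends only on $p$ and $\deg Q$,
and $\kappa=1$ if $p>\deg Q$.

\begin{lem} \label{l:discs}
Consider a bounded number of algebraic functions of bounded degree.
There are a non-empty set $Z\subset\CC_p$ of bounded cardinality and a
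number $1\lesssim\kappa\leq1$, equal to $1$ for large $p$, such that
on each disc $\Delta=D(a,\kappa\dist(a,Z))$ every branch $g$ has the
following properties.
\begin{enumerate}
\item It is analytic, and $|g|$, $|g'|$, $|g''|$ are constant.
\item For $i=1,2$, either $g^{(i)}=0$, or the term of degree $i$ in
the Taylor series of $g$ at any point of $\Delta$ strictly dominates
all the later terms on $\Delta$.  The same holds for $g'$.
\end{enumerate}
If the equations are defined over $\QQ_p$, then $Z$ can be taken
Galois stable.
\end{lem}

\begin{proof}
Add the derivatives of order at most $3$ to the list and discard the
zero function.  Let $Z$ contain the zeros of the discriminants and of
the two extreme coefficients of reduced equations for these functions.
The branches are then analytic and without zeros on $\Delta$, and (1)
follows.

Let $R$ be the radius of $\Delta$ and $g_n$ the Taylor coefficients of
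$g$.  Since $|g^{(i)}|$ is constant,
$|\binom ni g_n|R^{n-i}\leq|g_i|$.  As $\binom ni\leq3^{n-i}$,
replacing $\kappa$ by $\kappa/3$ gives (2).  For large $p$ no
shrinking is needed.  Indeed, on a closed subdisc around the point,
the last dominant index $n$ of $\sum_{j\geq i}g_jX^j$ is the number of
zeros of this algebraic function, so it is bounded and less than $p$.
Then $g^{(i)}$ has $n-i$ zeros, whence $n=i$.
\end{proof}

\begin{lem} \label{l:corput}
Let $V$ be a branch as above, given by a power series over $\QQ_p$ at
a point of $\QQ_p$.  Let $b\in p^\ZZ$ be the radius of
$B=\Delta\cap\QQ_p$.  For $\xi\in\QQ_p$,
\[
  \Big|\int_B\chi(V(x)+\xi x)\,dx\Big|\lesssim\min(b,|V''|^{-1/2}).
\]
The integral vanishes if $p$ is large, $|V''|b^2\geq1$ and $V'+\xi$
has no zero in $\Delta$.
\end{lem}

\begin{proof}
Put $M=|V''/2|$.  We may suppose that $Mb^2\geq1$.  Cut $B$ into balls
of radius $b_1$, where $Mb_1^2\in\{1,p\}$.  On each of them the phase
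is quadratic modulo $\ZZ_p$.  Its integral there is
$O(M^{-1/2})$, by the bound for Gauss sums, and it vanishes unless
$|V'+\xi|\leq Mb_1$ on the ball.  Since $V'$ multiplies distances by
$|V''|$, this condition leaves $O(1)$ balls.  For odd $p$ it forces
$V'+\xi$ to have a zero in $\Delta$.
\end{proof}

\subsection{Sums over finite fields}

Let $\psi(a)=\exp(2\pi ia/p)$, with $p$ large.  Let $\Gamma$ be a
smooth, geometrically irreducible affine curve over $\FF_p$ and let
$G\in\FF_p[\Gamma][t]$.  We suppose that both are given by a bounded
number of polynomials of bounded degree in a bounded number of
variables.  If $G$ is non-constant and independent of $t$, Weil's
bound gives $|\sum_{\Gamma(\FF_p)}\psi(G)|\lesssim p^{1/2}$; see
\cite{Bo}.  The next lemma is obtained by Hooley's method of moments
\cite{Ho}.

\begin{lem} \label{l:hooley}
Suppose that $\deg_tG\geq2$ and that no critical value of $G$, seen as
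a polynomial in $t$ over $\FF_p(\Gamma)$, belongs to
$\overline\FF_p$.  Then
$|\sum_{\Gamma(\FF_p)\times\FF_p}\psi(G)|\lesssim p$.
\end{lem}

\begin{proof}
The geometric generic fibre of $G:\Gamma\times\AA^1\to\AA^1$ is
irreducible.  Otherwise $G$ would factor rationally through a cover
$C\to\PP^1$ of smooth projective curves, of degree between $2$ and
$\deg_tG<p$.  This cover is tame, so it ramifies over a finite value.
The generic $t$-line, completed, maps onto $C$, so that value would be
a critical value of $G$.

Hence all but $O(1)$ fibres are geometrically irreducible.  Over
$\FF_q$, $q=p^\nu$, they have $q+O(q^{1/2})$ points, and the other
fibres have $O(q)$ points.  Let $S_\nu(\mu)$ be the sum of
$\psi(\operatorname{Tr}\mu G)$ over the $\FF_q$-points.  By Parseval's
identity, $\sum_{\mu\in\FF_q^\ast}|S_\nu(\mu)|^2\lesssim q^3$.

For $\mu\in\FF_p^\ast$ we have $S_\nu(\mu)=\sum n_j\omega_j^\nu$,
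where the $\omega_j$ are distinct Weil numbers of integer weights
\cite{De}, and the $n_j$ are non-zero integers with $\sum|n_j|$
bounded \cite{Kz}.  These $p-1$ sums are Galois conjugate, so they
have the same weights.  Suppose that the top weight $w$ is at least
$3$.  The mean value in $\nu$ of $q^{-w}|S_\nu(\mu)|^2$ is at least
$1$ for each $\mu$, so $p-1\lesssim1$.  Thus $w\leq2$ for large $p$.
\end{proof}

\section{Strips and log-canonical thresholds}
\label{s:strips}

In this section and the next, $0<\theta<1$ is rational and
$\gamma=\gamma(\theta)$.  We first turn the log-canonicity of
(\ref{eq:pair}) into an inequality valid over all the fields $\CC_p$.

\begin{lem} \label{l:transfer}
Let $(L_1,L_2,L_3)$ be admissible over $\Oo$, let $x_0\in\Oo$, and let
$e,l,\mu_1,\mu_2\in p^\QQ$ with $e,l\leq1$.  Suppose that for every
$x\in D(x_0,l)$ there is $z\in\Oo$ such that $|L_1L_2|\leq\mu_1$ and
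$|\phi-L_3|\leq\mu_2$ on $\{x\}\times D(z,e)$.  Then
$el\lesssim\mu_1^\theta\mu_2^\gamma$.
\end{lem}

\begin{proof}
For an integer $M\geq1$, let $S_M$ be the statement of the lemma with
the conclusion $|M|\,el\leq\mu_1^\theta\mu_2^\gamma$, where
$e,l,\mu_i$ range over the value group.  It is a first order sentence
about valued fields, since $\theta$ and $\gamma$ are rational.  As
$|M|\geq1/M$ in $\CC_p$, it suffices to find $M$ such that $S_M$ holds
in every $\CC_p$.

We first prove $S_1$ for the algebraically closed, non-trivially
valued fields of residue characteristic $0$.  Their theory is complete
and model complete \cite{Ro}.  So we may work in the algebraic closure
$K$ of $\CC(t)$, with a $t$-adic valuation $w$.  We write
$w(e),w(l),w(\mu_i)$ for the data in additive notation, and choose
rational numbers $a>w(l)$ and $b>w(e)$.  After a finite extension and
a renormalization, $x_0$ and the coefficients of the $L_i$ are regular
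at a point $o$ of a smooth curve $T$, the function $t$ is a local
parameter at $o$ with $w(t)=1$, and $a,b$ are integers.

Adjoin $s_1$ with the Gauss valuation and put $x=x_0+t^as_1$.  By
model completeness the hypothesis provides $z\in\overline{K(s_1)}$,
and the two bounds hold at $y=z+t^bs_2$, where $s_2$ is a second Gauss
variable.  The valuation induced on $\CC(T)(x,y)$ is divisorial, with
centre in $\AA^2\times\{o\}$.  We have
\[
  dt\wedge dx\wedge dy=t^{a+b}\,dt\wedge ds_1\wedge ds_2,
\]
and the log discrepancy of a form is unchanged by finite extensions.
Hence $A(w)=1+a+b$ on $\AA^2\times T$.  At $o$ the triple specializes
to an admissible complex triple.  By inversion of adjunction
\cite{Ka1}, the divisor
$(t)+\theta\cdot(L_1L_2)+\gamma\cdot(\phi-L_3)$ is log-canonical near
$\AA^2\times\{o\}$.  Therefore
$a+b\geq\theta w(\mu_1)+\gamma w(\mu_2)$.  Letting $a$ and $b$
decrease gives $S_1$.

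Suppose now that for each $n$ the sentence $S_{n!}$ fails in some
$\CC_p$.  An ultraproduct gives a valued field and data that satisfy
the hypothesis, with $\mu_1^\theta\mu_2^\gamma/el<|M|$ for all $M$.
Coarsen the valuation by inverting the non-zero integers in the
valuation ring.  The open discs can only shrink, so the hypothesis
persists, and we still have $\mu_1^\theta\mu_2^\gamma/el<1$.  The new
valuation is thus non-trivial, of residue characteristic $0$.  This
contradicts $S_1$.
\end{proof}

\begin{definition} \label{d:strip}
Let $f\in\QQ_p[x,y]$, $x_0\in\ZZ_p$, and $e,l\in p^\QQ$ with
$e,l\leq1$.  An {\it $(e,l)$-strip} of $f$ at $x_0$ is an analytic
function $z:D(x_0,l)\to\Oo$ with the following properties, where
$V_z(x)=f(x,z(x))$.
\begin{enumerate}
\item Either $z=0$, or $f_y\neq0$ and $f_y(x,z(x))=0$.  In the latter
case $f_{yy}(x,z(x))$ vanishes either identically or nowhere.
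\item $|f(x,y)-V_z(x)|\lesssim1$ for $|y-z(x)|\leq e$, and
$|V_z''(x_0)|\,l^2\lesssim1$.
\item Each of $g=z$ and $g=V_z$ differs from its tangent at $x_0$ by
$O(|g''(x_0)|\,l^2)$.
\end{enumerate}
The {\it bend} of the strip is $s=|z''(x_0)|\,l^2$.  Note that
$s\leq1$.  The implied constants are the bounded ones produced by
Proposition \ref{p:main}.
\end{definition}

For $\lambda,\eta\in\QQ_p$ with $\lambda\neq0$, we put
$f^\eta=\lambda\phi+\eta y$.

\begin{lem} \label{l:knapp}
If $|\eta|\leq|\lambda|$ and $f^\eta$ has an $(e,l)$-strip of bend
$s$, then
\[
  el\lesssim\big(l\max(e,s)\big)^\theta|\lambda|^{-\gamma}.
\]
\end{lem}

\begin{proof}
Put $X=x-x_0$, $Y=y-z(x_0)$ and $a=z'(x_0)$.  Define $L_3$ by
\[
  \lambda(\phi-L_3)=f^\eta-V_z(x_0)-V_z'(x_0)X.
\]
Its coefficients lie in $\Oo$, since
$V_z'(x_0)=\lambda\phi_x(x_0,z(x_0))$.  On the region $|X|<l$,
$|y-z(x)|\leq e$ we have $|\phi-L_3|\lesssim|\lambda|^{-1}$ and
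$|Y-aX|\leq b$, for some $b\lesssim\max(e,s)$.  If $|a|\leq1$, take
$(L_1,L_2)=(X,Y-aX)$.  If $1<|a|\leq b/l$, take $(X,Y)$.  In the
remaining case take $(Y,X-Y/a)$.  The triple is admissible over $\Oo$
and $|L_1L_2|\leq lb$ on the region.  Lemma \ref{l:transfer} applies.
\end{proof}

\begin{lem} \label{l:few}
Fix $\lambda$, $x_0$, $s_1>0$ and a set of elements $\eta\in\QQ_p$
that are distinct modulo $\ZZ_p$.  Then $f^\eta$ has a strip at $x_0$
of bend at least $s_1$ for only $O(1/s_1)$ of them.
\end{lem}

\begin{proof}
We may suppose that $s_1\leq1$.  For such a strip $z\neq0$, so
$\lambda\phi_y(x,z(x))=-\eta$ and $\phi_{yy}\neq0$.  If $\phi_{yy}$
vanishes along $z$, then $-\eta$ is the value of $\lambda\phi_y$ on a
component of the curve $(\phi_{yy})$.  This accounts for at most $d$
values of $\eta$.

Otherwise $z$ extends locally to an analytic solution $z(x,\eta)$ of
the same equation.  The function $V=\lambda\phi(x,z)+\eta z$ satisfies
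$V_\eta=z$.  Hence $H(\eta)=V_{xx}(x_0,\eta)$ satisfies
$H'(\eta)=z''(x_0)$.  Moreover $H$ is a branch of the algebraic
function of bounded degree parametrized by
\[
  \eta=-\lambda\phi_y(x_0,y),\qquad
  H=\lambda\big(\phi_{xx}-\phi_{xy}^2/\phi_{yy}\big)(x_0,y).
\]
Let $Z$ be the set given by Lemma \ref{l:discs} for this function.
Since $|H|$ is constant on $D(\eta,\kappa\dist(\eta,Z))$,
\[
  \dist(\eta,Z)\lesssim\frac{|H(\eta)|}{|H'(\eta)|}
  =\frac{|V_z''(x_0)|\,l^2}{|z''(x_0)|\,l^2}\lesssim\frac1{s_1}.
\]
A disc of radius $R\geq1$ contains at most $R$ of the given elements.
\end{proof}

\section{Exponential sums and strips}
\label{s:sums}

We now show that an exponential sum in two variables is controlled by
the strips of its phase, with no loss in $p$.

\begin{pro} \label{p:main}
Let $\alpha\geq1$, let $f\in p^{-\alpha}\ZZ_p[x,y]$ have degree at
most $d$, and let $k(x)=\int_{\ZZ_p}\chi(f(x,y))\,dy$ for
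$x\in\ZZ_p$.  Then $k=k_0+k_1+\cdots+k_I$, where $I\lesssim\alpha$ and
$\|\widehat k_0\|_\infty\lesssim p^{-\alpha}$, and for each $i\geq1$
there are $e_i,l_i\leq1$ such that
\[
  \|k_i\|_\infty\lesssim e_i,\qquad
  \|\widehat k_i\|_\infty\lesssim e_il_i,
\]
and $f$ has an $(e_i,l_i)$-strip at every point where $k_i\neq0$.  The
numbers $\log_pe_i$ and $\log_pl_i$ are rational with bounded
denominators.
\end{pro}

Before proving this we derive the estimate needed in
\S\ref{s:result}.  For $\lambda\in\QQ_p$, let $T_\lambda$ be the
operator on $(\QQ_p/\ZZ_p)^2$ of convolution with
\[
  K(\xi,\eta)=\int_{\ZZ_p^2}
  \chi(\lambda\phi(x,y)+\xi x+\eta y)\,dx\,dy.
\]

\begin{cor} \label{c:dispersive}
If $|\lambda|=p^\alpha>1$ and $2/r'=\theta$, then
$\|T_\lambda\|_{\ell^r\to\ell^{r'}}
  \lesssim\alpha^3|\lambda|^{-\gamma}$.
\end{cor}

\begin{proof}
If a convolution operator has its kernel bounded by $A_0$ and its
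Fourier multiplier bounded by $A_1$, then by interpolation its
$\ell^r\to\ell^{r'}$ norm is at most $A_0^{1-\theta}A_1^\theta$.

The kernel $K$ vanishes unless $|\eta|\leq|\lambda|$.  Choose
representatives of these $\eta$ modulo $\ZZ_p$ and apply the
proposition to each $f^\eta$.  Put
$\sigma=|\lambda|^{-\gamma/(1-\theta)}$.  By (\ref{eq:upper}),
$\sigma\geq p^{-\alpha}$.  Call a term $k_i$, $i\geq1$, {\it curved}
if $e_il_i>C\sigma$, with $C$ a large constant.  By Lemma
\ref{l:knapp}, a strip attached to a curved term with parameters
$(e,l)$ has bend $s>e$, and then
\[
  s\gtrsim s_0:=l^{-1}\big(el|\lambda|^\gamma\big)^{1/\theta}.
\]
Only $O(\alpha^2)$ pairs $(e,l)$ occur for curved terms.  For each
pair let $k^{e,l}(x,\eta)$ be the sum of the curved terms with these
parameters.  Let $T^{e,l}$ be the operator with kernel
$\int k^{e,l}(x,\eta)\chi(\xi x)\,dx$.  This kernel is
$O(\alpha el)$.  The multiplier of $T^{e,l}$ is
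$\sum_\eta k^{e,l}(x,\eta)\chi(-\eta y)$, and by Lemma \ref{l:few} it
is $O(\alpha e/\max(e,s_0))$.  Hence
\[
  \|T^{e,l}\|\lesssim\alpha\,(el)^{1-\theta}(e/s_0)^\theta
  =\alpha|\lambda|^{-\gamma}.
\]
The operator $T_\lambda-\sum T^{e,l}$ has kernel $O(\alpha\sigma)$.
Its multiplier is $O(\alpha^3)$, because that of $T_\lambda$ is
$\chi(\lambda\phi)$ and that of each $T^{e,l}$ is $O(\alpha)$.  So its
norm is $O(\alpha^3\sigma^{1-\theta})$, as required.
\end{proof}

The proof of the proposition takes four lemmas.  We call {\it roots}
the distinct roots of $f_y$, seen as algebraic functions of $x$; there
are none if $f_y$ does not depend on $y$.  A {\it centre} is either
$0$ or the mean of a non-empty set of roots.  Put
$f_m=\partial_y^mf/m!$ and $V_u(x)=f(x,u(x))$.  We apply Lemma
\ref{l:discs} to the centres, to their differences, and to the
functions $f_m(x,u(x))$, for $m\geq0$ and $u$ a centre.  We add $0$ to
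$Z$.  For $a\in\ZZ_p\setminus Z$, let $\Delta$ be the corresponding
disc and $R$ its radius.  We call $B=\Delta\cap\ZZ_p$ a {\it ball} and
denote its radius by $b\in p^\ZZ$.  Thus $R/p\leq b<R\leq1$.

For $x\in\Delta$, the {\it oscillation} of $f(x,\cdot)$ on the closed
disc of radius $\rho$ around $y$ is
\[
  \omega(y,\rho)=\max_{m\geq1}|f_m(x,y)|\,\rho^m
  =\sup_{|y'-y|\leq\rho}|f(x,y')-f(x,y)|.
\]
It depends on the disc and not on the choice of $y$ in it.  If $y$ is
a centre, it is also independent of $x\in\Delta$.  Let $W=p$ for large
$p$, and let $W$ be a sufficiently high bounded power of $p$ for small
$p$.

We now define the {\it blocks} over $x\in B$.  If $\omega(0,1)<W$, the
only block is $\ZZ_p$; we call it {\it trivial} and attach to it the
disc $\DD=\Oo$.  Otherwise the blocks are the non-empty sets
$\DD\cap\ZZ_p$, where $\DD\subset\Oo$ is a closed disc of oscillation
$W$ that contains a root.  These discs are pairwise disjoint.  The
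next lemma is the usual localization to critical points; compare
\cite{CZ}.

\begin{lem} \label{l:blocks}
For $x\in B$, the integral of $\chi(f(x,\cdot))$ over the complement
of the blocks in $\ZZ_p$ is zero.
\end{lem}

\begin{proof}
We may suppose that $\omega(0,1)\geq W$.  Let $y$ lie in the
complement, and let $\delta$ be the minimum of $1$ and of its distance
to the roots.  Then $\omega(y,\delta)\geq W$, with strict inequality
if $\Oo$ contains a root.  As $f_y$ has no zero in $D(y,\delta)$, we
have $|mf_m|\delta^{m-1}\leq|f_1|$ at $(x,y)$.  So
$\omega(y,\delta)\lesssim|f_1|\delta$, and the linear term of $f$
dominates on $D(y,\delta/2)$.  For large $p$ we have
$\omega(y,\delta)=|f_1|\delta$, and the linear term dominates on
$D(y,\delta)$.

The traces of these discs on $\ZZ_p$ partition the complement.  Each
trace is mapped by $f$ onto a coset of some $p^n\ZZ_p$, and the
measure is multiplied by a constant.  The integral over the trace
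vanishes if $n<0$.  For small $p$ this is ensured by the choice of
$W$.  For large $p$ we have $p^{-n}\geq\omega(y,\delta)/p$, which
suffices if $\Oo$ contains a root.  If it does not, the linear term
dominates on all of $\Oo$, and $\ZZ_p$ itself is mapped onto a coset
of radius $\omega(0,1)\geq p$.
\end{proof}

The {\it centre of a block} is the mean $u$ of the roots in $\DD$, or
$0$ for the trivial block.  The disc $\DD$ contains a point of
$\QQ_p$, so this set of roots is Galois stable.  Hence $u$ and $V_u$
are power series over $\QQ_p$.  We write $E$ for the radius of $\DD$.

\begin{lem} \label{l:small}
Proposition \ref{p:main} holds for small $p$.
\end{lem}

\begin{proof}
Given a block, let $z$ be a root in $\DD$, or $z=0$ for the trivial
block.  On $\Delta$ we have $|z-u|\lesssim E$, and
$|f(x,u+y)-V_u|\lesssim1$ for $|y|\lesssim E$.  Replace $\kappa$ by a
smaller constant.  Then, as $x$ ranges over $\Delta$, the first of
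these functions varies by at most $E$ and the second by at most $1$.
So the block is the translate by $u(x)$ of a fixed set, and its
contribution to $k$ on $B$ is $A\chi(V_u)$, with $A$ a constant and
$|A|\leq E$.

Put $e=E$ and $l=\min(b,|V_u''|^{-1/2})$.  Lemma \ref{l:corput} gives
the bound on the Fourier transform.  Since $|V_z-V_u|\lesssim1$, we
have $|V_z''-V_u''|\lesssim b^{-2}$, so $z$ is an $(e,l)$-strip.
Finally, $O(\alpha)$ balls cover the set $\dist(x,Z)>p^{-\alpha}$.  We
let $k_0$ be the part of $k$ supported on the rest of $\ZZ_p$.
\end{proof}

From now on $p$ is large.  Then $u\in\DD$, and over every $x\in B$ the
block is $u(x)+p^n\ZZ_p$, where $\rho=p^{-n}$ is the largest power of
$p$ not exceeding $E$.  Write
\[
  f(x,u(x)+p^nt)=V_u(x)+g(x,t),\qquad g=\sum_{m\geq1}g_m(x)t^m.
\]
The $|g_m|$ are constant on $\Delta$ and belong to $p^\ZZ\cup\{0\}$.
Their maximum is $\omega(u,\rho)\leq p$.  The block is of {\it type I}
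if $\omega(u,\rho)\leq1$ and of {\it type II} if $\omega(u,\rho)=p$.
In type II we have $\rho=E$, and the reduction of $pg$ has degree at
least $2$ in $t$, because $\DD$ contains a root.

The $g_m$ vary by less than $p$ on $B$, so they are constant there
modulo $\ZZ_p$.  Thus the block contributes $A\chi(V_u)$ to $k$ on
$B$, where
\begin{equation} \label{eq:amplitude}
  A=\rho\ \text{ in type I},\qquad
  |A|\lesssim\rho p^{-1/2}\ \text{ in type II},
\end{equation}
the latter by Weil's bound.

\begin{lem} \label{l:strips}
At every point of $B$ the following hold.
\begin{enumerate}
\item For a block of type I there is $h\geq1$ such that, for each
$R'\leq R$ in $p^\ZZ$, there is a strip with $e=\rho h^{1/2}$ and
$l=h^{-1/2}\min(R',|V_u''|^{-1/2})$.
\item For a block of type II, every root $z\in\DD$ is a strip with
$e=\rho p^{-1/2}$ and any $l\leq\min(R,|V_z''|^{-1/2})$.  One may take
$l=\min(b,|V_u''|^{-1/2})$.
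\item In case {\rm(2)}, if $R\in p^\ZZ$ and $|V_z''|R^2<p$, then
$|V_z''|R^2\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Conditions (1) and (3) of Definition \ref{d:strip} come from Lemma
\ref{l:discs}.  For a root $z$ and $e\leq\delta$ we have
\begin{equation} \label{eq:quadratic}
  \omega(z,e)\leq(e/\delta)^2\,\omega(z,\delta).
\end{equation}

(1) For the trivial block take $z=0$ and $h=1$.  Otherwise let $z$ be
a root nearest to $u$, and put $\delta=|z-u|$ and
$h=\max(1,\delta/\rho)$.  Then
$\omega(u,\delta)=|f_1(x,u)|\,\delta\leq\delta/\rho$.  It follows that
$\omega(z,e)\leq1$, directly if $\delta\leq\rho$ and by
(\ref{eq:quadratic}) if not.  It also follows that $|V_z-V_u|\leq h$
on $\Delta$.  Hence $|V_z''-V_u''|\leq hR^{-2}$, and
$|V_z''|\,l^2\leq1$.

(2) The first assertion follows from (\ref{eq:quadratic}).  For the
second, $|g_m'|\,b\leq pb/R<p$, so $|g_m'|\,b\leq1$.  Put
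$t(x)=(z-u)/p^n\in\Oo$.  It is a critical point of $g(x,\cdot)$, so
$(V_z-V_u)'=\sum g_m't^m$.  This is bounded by $1/b$ on $\Delta$, and
therefore $|V_z''-V_u''|\leq b^{-2}$.

(3) Let $v$ be the mean of the roots lying in $D(z,\rho)$.  The
inertia group permutes these roots, so $v$ is defined over an
unramified extension of $\QQ_p$.  Consequently $|V_v''|$ and the
absolute values of $a_i=p^{1+ni}f_i(x,v)$ belong to
$p^\ZZ\cup\{0\}$.  Let $m\geq1$ be the least index with $|a_m|=1$.
The element $t=(z-v)/p^n$ satisfies $|t|<1$ and
$\sum ia_it^{i-1}=0$.  Hence $m\geq2$ and $|t|^{m-1}\leq1/p$, so that
$|\sum_{i\geq1}a_it^i|\leq1/p$.  This says that $|V_z-V_v|\leq1$ on
$\Delta$, whence $|V_z''-V_v''|R^2\leq1$.  Now $|V_v''|R^2$ is less
than $p$, hence at most $1$, and the claim follows.
\end{proof}

There are too many balls to treat them one at a time.  A {\it cell} is
a set
\[
  U=\{x\in a+p^\nu\ZZ_p\mid\dist(x,Z)=p^{-\nu}\},
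  \qquad a\in\ZZ_p,\ \nu\geq0.
\]
It is a union of at most $p$ balls, for which $R=p^{-\nu}$ and
$b=R/p$.  On a cell we use the coordinate $X=(x-a)/p^\nu$.

\begin{lem} \label{l:families}
The pairs made of a ball of $U$ and a block over it fall into $O(1)$
families with the following properties.
\begin{enumerate}
\item The type, the numbers $\rho$, $h$ and $|V_u''|$, and the set of
the $|V_z''|$ for $z\in\DD$, are the same for all the pairs of a
family.
\item A family is indexed by $\Gamma(\FF_p)$, where
$\Gamma=\Spec S/pS$ is a curve as in \S\ref{s:prelim}, and $S$ is a
$p$-adically complete ring such that $X$ and the $pg_m$ belong to $S$.
\item If $|V_u''|R^2\leq p$, then $p(V_u-L)\in S$ for some affine
function $L$ over $\QQ_p$.
\end{enumerate}
The reductions of the functions in {\rm(2)} and {\rm(3)} have bounded
degree on $\Gamma$.
\end{lem}

\begin{proof}
Let $Q\in\ZZ_p[X]$ be monic of bounded degree, with reduction
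vanishing exactly at the residues of the points of $Z$ with
$|X|\leq1$.  Put $S_0=\ZZ_p\langle X,1/Q\rangle$.  By the choice of
$Z$, all our algebraic functions are defined on one connected finite
\'etale Galois cover of $S_0[1/p]$, and each is zero or invertible
there.  This cover has bounded degree, so it is tame along $p=0$.

By Abhyankar's lemma \cite[XIII, \S5]{SGA}, the normalization of $S_0$
in any connected subcover is obtained, \'etale locally, by extracting
a root of $p$.  Its reduced special fibre is therefore smooth.  It is
connected, by completeness, and hence irreducible.  So every
invertible function on the cover has constant absolute value.

Group the pairs according to the connected subcover generated by the
centre $u$.  Being the centre of a block, and the data in (1), are
expressed by absolute values of our functions.  This proves (1), and
shows that every $\QQ_p$-branch of the subcover over a ball of $U$ is
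the centre of a block.

Let $S$ be the normalization of $S_0$ in the subcover.  It has a
$\ZZ_p$-point, so no root of $p$ is extracted, and $S$ is \'etale over
$S_0$.  By Hensel's lemma the family is in bijection with
$\Gamma(\FF_p)$.  The curve $\Gamma$ is smooth and connected and has a
rational point, so it is geometrically irreducible.  It is a tame
cover of bounded degree of the line minus a bounded set.  Hence its
genus and its number of punctures are bounded, and by Riemann--Roch it
has equations of the required kind.  This proves (2).

For (3), let $L$ be the tangent to $V_u$ at a rational point.  The
supremum of $|V_u-L|$ on the corresponding disc $\Delta$ is
$|V_u''|R^2$, by Lemma \ref{l:discs}.  On the other hand, an element
of $S\setminus pS$ has supremum $1$ there, since $\Gamma$ is
irreducible.  The last assertion follows by reducing modulo $p$ a
primitive equation of bounded degree between the function and $X$.
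\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
By Lemma \ref{l:small} we may suppose $p$ large.  Let $k_0$ be the
part of $k$ supported where $\dist(x,Z)\leq p^{-\alpha}$.  The rest of
$\ZZ_p$ is the union of $O(\alpha)$ cells and of $O(\alpha)$ balls on
which $\dist(x,Z)\notin p^\ZZ$.  Indeed, if $\zeta\in Z$ and
$R\notin p^\ZZ$, the points of $\ZZ_p$ at distance $R$ from $\zeta$
are at distance less than $R$ from one another.

By Lemma \ref{l:blocks}, we may take as the $k_i$ the contributions of
the blocks over these balls and the contributions of the families over
the cells.  For a single block the assertions follow from
(\ref{eq:amplitude}), Lemma \ref{l:corput} and Lemma \ref{l:strips},
with $R'=b$ in type I and $l=\min(b,|V_u''|^{-1/2})$ in type II.

Consider a family with $|V_u''|R^2\geq p^2$.  For a given $\xi$, the
algebraic function $V_u'+\xi$ has $O(1)$ zeros.  By Lemma
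\ref{l:corput}, only $O(1)$ pairs contribute to $\widehat k_i(\xi)$.
So the same $e$ and $l$ will do as for a single block.

There remain the families with $|V_u''|R^2\leq p$.  Let $L$ be as in
Lemma \ref{l:families}.  If $|\xi+L'|R>p$, the integral over each ball
vanishes.  Otherwise
\[
  |\widehat k_i(\xi)|=\frac{\rho R}{p^2}\,
  \Big|\sum_{\Gamma(\FF_p)\times\FF_p}\psi(G)\Big|,
\]
where $G$ is the reduction of $p(V_u-L)+p^{1+\nu}(\xi+L')X+pg$.

In type I, $G$ does not depend on $t$.  If $|V_u''|R^2=p$, its second
derivative in $X$ is non-zero and Weil's bound applies.  If not, then
$|V_u''|R^2\leq1$ and we use the trivial bound.  In both cases
$|\widehat k_i(\xi)|\lesssim\rho\min(R,|V_u''|^{-1/2})$, and we
conclude by Lemma \ref{l:strips}(1) with $R'=R$.

In type II put $e=\rho p^{-1/2}$.  For every root $z\in\DD$ we have
$|V_z-V_u|\leq p$, and hence $|V_z''|R^2\leq p$.  Suppose that the
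inequality is strict for some $z$.  By Lemma \ref{l:strips}(3) we may
take $l=R$, and
$\|\widehat k_i\|_\infty\leq R\|k_i\|_\infty\lesssim el$.

Suppose finally that equality holds for all $z$.  The critical values
of $G$ in $t$ are the reductions of the functions $pV_z$ plus an
affine function of $X$.  Their second derivatives in $X$ are non-zero,
so none of them is constant.  Lemma \ref{l:hooley} gives
$|\widehat k_i(\xi)|\lesssim\rho R/p=el$ with $l=Rp^{-1/2}$, and Lemma
\ref{l:strips}(2) gives the strips.

In all cases $e^2$ and $l^2$ are absolute values of elements of
bounded degree over $\QQ_p$.  This gives the bounded denominators.
\end{proof}

\section{The result}
\label{s:result}

Let $\phi_1,\ldots,\phi_m\in\ZZ[x,y]$ have degree at least $2$, and
put $\gamma_i=\gamma_{\phi_i}$.  Let
$\Sigma_N\subset(\ZZ/N\ZZ)^{2m+1}$ be the graph
$z=\sum_i\phi_i(x_i,y_i)$.  We denote by $\tau(N)$ the number of
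divisors of $N$.

\begin{thm} \label{th:result}
The estimate {\rm(\ref{eq:restriction})} holds for $\Sigma_N$ if and
only if
\[
  \gamma_1(2/r')+\cdots+\gamma_m(2/r')\geq2/r'.
\]
In this case it holds with $\tau(N)^C$ in place of
$C_\epsilon N^\epsilon$, where $C$ depends only on the $\phi_i$.  For
$m=1$ the condition is $r'\geq2/c(\phi_1)$.
\end{thm}

\begin{proof}
Put $\theta=2/r'$.  By \S\ref{s:prelim} the condition means that
$\theta\leq\theta_0$, where $\theta_0\in(0,1)$ is the rational number
defined by $\sum\gamma_i(\theta_0)=\theta_0$.  The estimate for one
value of $\theta$ implies it for all smaller values.

We first prove it for $\theta=\theta_0$.  Let $C(N)$ be the best
constant for the modulus $N$.  By the Chinese remainder theorem and
Minkowski's inequality, $C(N_1N_2)\leq C(N_1)C(N_2)$ for coprime
$N_1,N_2$.  So let $N=p^\alpha$, and identify $\ZZ/N\ZZ$ with
$p^{-\alpha}\ZZ_p/\ZZ_p$.  Then $C(N)^2$ is the $\ell^r\to\ell^{r'}$
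norm of the convolution with the inverse Fourier transform of the
probability measure on $\Sigma_N$.

If the last coordinate of this kernel is frozen at $\lambda$, we get
the tensor product of the operators $T_\lambda$ attached to the
$\phi_i$.  Let $n(\lambda)$ be its norm.  We have $n(0)=1$.  For
$|\lambda|=p^\beta>1$, Corollary \ref{c:dispersive} and Minkowski's
inequality give $n(\lambda)\lesssim\beta^{3m}p^{-\beta\theta}$.  There
are fewer than $p^\beta$ such $\lambda$.  By Young's inequality in the
last coordinate,
\[
  C(p^\alpha)^2
  \leq\Big(\sum_\lambda n(\lambda)^{1/\theta}\Big)^\theta
  \lesssim\alpha^{3m+1}.
\]
The implied constant is independent of $p$.  Hence
$C(p^\alpha)\leq(\alpha+1)^C$, and
$C(N)\leq\tau(N)^C\leq C_\epsilon N^\epsilon$.

Conversely, let $\theta\in(\theta_0,1)$ be rational.  Apply Lemma
\ref{l:weights} to each $\phi_i$, and denote the data by $L_{ij}$,
$P_i$, $u_i$, $v_i$, $w_{ij}$, $a_{ij}$.  After multiplying the
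weights by integers, all the $a_{i3}$ are equal to the same $a>0$.
Choose a prime $p$ that splits completely in a common field of
definition, and such that the $P_i$ lie in $\ZZ_p^2$ and the triples
are admissible over $\ZZ_p$.  For the rest of the proof, constants may
depend on $p$.

For $n\geq1$ put $N=p^{n(a+\sum_i(a_{i1}+a_{i2}))}$.  The congruences
\[
  L_{ij}(x_i,y_i)\equiv0\bmod p^{na_{ij}}\quad(j=1,2),\qquad
  z\equiv\sum_iL_{i3}(x_i,y_i)\bmod p^{na}
\]
define a coset $H$ of a subgroup of index $N$ in $(\ZZ/N\ZZ)^{2m+1}$.
Let $\widehat F$ be the indicator function of $H$.  Then $|F|$ equals
$1/N$ at $N$ points and vanishes elsewhere, so
$\|F\|_{\ell^r}^2=N^{-\theta}$.

The functions $u_i,v_i$ are analytic coordinates on $\ZZ_p^2$ near
$P_i$.  For a fixed large $n_0$, the part of the graph that lies over
the product of the boxes
\[
  |u_i|\leq p^{-nw_{i1}-n_0},\qquad|v_i|\leq p^{-nw_{i2}-n_0}
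\]
reduces into $H$.  Therefore
\[
  \frac{|\Sigma_N\cap H|}{|\Sigma_N|}
  \gtrsim p^{-n\sum_i(w_{i1}+w_{i2})}
  =N^{-\theta}\,p^{na(\theta-\sum_i\gamma_i(\theta))}.
\]
The last factor is a fixed positive power of $N$, so
(\ref{eq:restriction}) fails.
\end{proof}

Let $h$ be the maximum of $1/\lct(\phi-L;P)$ over all points $P$ and
affine functions $L$.  Since $w(L_1L_2)\leq A(w)$, we have
$2/c(\phi)\leq2+2h$.  Equality holds, for instance, for $x^a+y^b$ with
$a,b\geq2$, where the sharp range is $r'\geq2+2ab/(a+b)$.  In general
the inequality is strict.

\begin{exa*}[\ref{e:parabola} continued]
For $\phi=(y-x^2)^n$ we have $h=n$.  The normalized exponential sums
are as large as $N^{-1/n}$, so the Stein--Tomas argument gives only
$r'\geq2n+2$.  By the theorem, the sharp range is $r'\geq14/3$ for
$n=2$ and $r'\geq2n$ for $n\geq3$.
\end{exa*}

\end{document}
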